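\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Cay}{\mathrm{Cay}^L_{G,\rho}}
\newcommand{\Higgs}{\mathrm{Higgs}^L_{G^\RR}}
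\newcommand{\git}{/\!\!/}

\begin{document}

\title{The image of the Cayley morphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a magical $\mathfrak{sl}_2$-triple and a twisting line bundle of positive degree on a curve of any genus, we prove that the Cayley morphism of Chen--Hsiao--Yang is an affine open immersion of derived stacks. We determine its image through a Milnor--Wood inequality which holds for all four families of magical triples. The morphism is never universally closed, but it is closed over every Harder--Narasimhan stratum, and over an optimal range of instability containing the semistable locus.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Higher Teichm\"uller theory and moduli stacks}

A magical $\mathfrak{sl}_2$-triple $\rho=(e,h,f)$ in a complex simple Lie algebra $\g$ determines a real form $G^\RR$, with complexified Cartan decomposition $\g=\h\oplus\m$. Over a curve of genus at least $2$, Bradlow--Collier--Garc\'ia-Prada--Gothen--Oliveira attach to $\rho$ an injective, open and closed map into the moduli space of $G^\RR$-Higgs bundles twisted by the canonical bundle $K$ \cite[Theorem B]{Cayley}. The components in its image include Hitchin's components \cite{Hitchin}, the maximal components in tube type \cite{BGR} and the exotic components for $\mathrm{SO}(p,q)$ \cite{SOpq}.

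Chen--Hsiao--Yang \cite{CHY} recognized that this map comes from a morphism of Hamiltonian actions. For any curve $\Sigma$ and any twisting line bundle $L$ they obtain the \textit{Cayley morphism} of derived stacks
$$\Psi:\Cay\longrightarrow\Higgs,$$
which is an equivalence on tangent complexes (Theorems 4.10 and 4.12 of \textit{op. cit}). One would like to know whether $\Psi$ is an open and closed immersion, and which Higgs bundles lie in its image. Theorem 4.15 of \textit{op. cit} asserts that $\Psi$ is universally closed, and is followed by the comment that $\Psi$ is in general not separated. Both assertions have to be revised.

\begin{thm}\label{thm A}
For every $\Sigma$ and $L$, the morphism $\Psi$ is affine and \'etale, and its image is not closed. It is an open immersion unless $L$ is torsion of order dividing one of the fundamental degrees of $\g$.
\end{thm}

Theorem \ref{thm open} gives a necessary and sufficient condition for the remaining orders.

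\subsection{Maximality and Harder--Narasimhan strata}

In tube type, the Cayley components are those on which the Toledo invariant is maximal. We show that a description of this kind exists for every magical triple, and on the whole stack.

In Section \ref{subsect families} we single out an ideal $\fk\subset\h$. It is $\h$ in the split case, the center of $\h$ in tube type, $\mathfrak{so}_p$ for $\mathrm{SO}(p,q)$ with $p<q$, and $\mathfrak{sl}_2$ in the quaternionic cases. Write $x\mapsto x_\fk$ for the projection to $\fk$, and $|\cdot|$ for the Killing norm. A $G^\RR$-Higgs bundle $(E,\varphi)$ has a Harder--Narasimhan cocharacter $\mu$, which vanishes exactly when $(E,\varphi)$ is semistable. The bundle $E$ has its own Harder--Narasimhan cocharacter, whose $\fk$-component we denote by $\tau$ and call the \textit{Toledo cocharacter}. Both are defined up to conjugation by the structure group $H$ of $E$.

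\begin{thm}\label{thm B}
Suppose $\ell:=\deg L>0$. Every $L$-twisted $G^\RR$-Higgs bundle satisfies
$$|\tau|\le\frac{\ell}{2}\,|h_\fk|+|\mu_\fk|.$$
The Cayley morphism is an isomorphism onto the open substack whose points satisfy
$$\mu_\fk=0\quad\text{and}\quad\tau=\frac{\ell}{2}\,h_\fk\ \text{ up to $H$-conjugacy}.$$
\end{thm}

For example, a semistable $\mathrm{SO}(p,q)$-Higgs bundle is in the image if and only if its rank $p$ orthogonal bundle has a line subbundle of degree $(p-1)\ell$.

We can now say what replaces universal closedness. In \eqref{eqn delta} we define a constant $\delta>0$ depending only on $\rho$.

\begin{thm}\label{thm C}
Suppose $\ell>0$. Then $\Psi$ is an open and closed immersion
\begin{enumerate}
\item over every locally closed substack on which $|\mu|$ is constant, in particular over every Harder--Narasimhan stratum, and
\item over the open substack $\{|\mu|<\delta\ell\}$.
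\end{enumerate}
The constant $\delta$ is optimal for every $\Sigma$, $L$ and $\rho$. Statement (1) fails whenever $\ell\le0$.
\end{thm}

It follows that the Cayley correspondence is an isomorphism of moduli spaces onto a union of connected components, strictly semistable points included, in every genus and for every positive twist (Corollary \ref{cor moduli}). The corresponding statements in \cite[Theorem B]{Cayley} and \cite[Theorem 4.16]{CHY} require $L=K$ and genus at least $2$, and the second concerns the stable locus.

Several special cases and ingredients are known. For $L=K$, injectivity on gauge orbits is proved case by case in \cite{Cayley}. For semistable $K$-twisted Higgs bundles in tube type, Theorem \ref{thm B} is the Milnor--Wood inequality and Cayley correspondence of Biquard--Garc\'ia-Prada--Rubio \cite{BGR}. In the split case the semistable inequality is the familiar bound on gaps between slopes, as in \cite{Nitsure}. The test cocharacter $h-h'$ and the estimate of Lemma \ref{lem AM} are adapted from the Arakelov--Milnor inequality for Hodge bundles of Biquard--Collier--Garc\'ia-Prada--Toledo \cite{BCGT}. What allows us to use them on arbitrary Higgs bundles is a positivity property of magical triples, Lemma \ref{lem positivity}. The proof of that lemma is uniform, while Lemma \ref{lem nilpotent} and Proposition \ref{prop MW} use the classification of \cite{Cayley}.

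\subsection{Organization}

Section \ref{sect Lie} studies the morphism of Hamiltonian actions underlying $\Psi$. In Section \ref{sect open} we prove Theorem \ref{thm A}. Section \ref{sect filtrations} gives a numerical criterion for a Higgs bundle to lie in the image, from which we deduce Theorem \ref{thm B} in Section \ref{sect MW}. In Section \ref{sect closed} we prove Theorem \ref{thm C} and pass to good moduli spaces.

\subsection{Notations and conventions}

\subsubsection{Curves}
The curve $\Sigma$ is smooth, connected and projective over $\CC$. As in \cite{CHY}, the line bundle $L$ comes with a square root $L^{1/2}$. A \textit{cover} is a finite, possibly ramified, map from another such curve to $\Sigma$. Degrees computed on a cover are always divided by the degree of the cover. By the Lefschetz principle we may use our statements over any algebraically closed extension of $\CC$.

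\subsubsection{Groups and gradings}
The group $G$ is connected with simple Lie algebra $\g$ and Killing form $(\,\cdot\,,\cdot\,)$. Groups act on the left, and $gx$ denotes the adjoint action. By a \textit{cocharacter} we mean an element $\lambda\in\g$ such that $\ad_\lambda$ is diagonalizable with rational eigenvalues. Then $|\lambda|^2:=(\lambda,\lambda)$ is positive unless $\lambda=0$. We write $\g_{\lambda\ge j}$ for the sum of the eigenspaces with eigenvalue at least $j$, and similarly for other inequalities and other subspaces. When $\lambda=h$ we simply write $\g_j$, $\m_{\ge j}$, and so on.

\subsubsection{Magical triples}
Let $\fc$ be the centralizer of $\rho$ in $\g$, and let $\fv=\ker(\ad_e)\cap\g_{>0}$. The triple is magical if the linear map $\sigma$ equal to $1$ on $\fc$ and to $(-1)^{k+1}$ on $\ad_f^k(\fv)$ is an automorphism of $\g$. Magical triples are even, and the $(\pm1)$-eigenspaces $\h,\m$ of $\sigma$ satisfy
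\begin{equation}\label{eqn magical}
\m=\fv\oplus[\h,f],\qquad \h\cap\ker(\ad_f)=\fc .
\end{equation}
We let $H\subset G$ be any closed subgroup with Lie algebra $\h$, possibly disconnected, and $C$ the centralizer of $\rho$ in $H$. A $G^\RR$-Higgs bundle is an $H$-bundle $E$ with a section $\varphi$ of $\m_E\otimes L$.

\section{The morphism of Hamiltonian actions}\label{sect Lie}

Put $S=f+\fv$. The morphism $G\times^CS\to G\times^H\m$ of \cite[Proposition 4.9]{CHY} is induced from the $H$-equivariant map of affine varieties
$$a:X:=H\times^CS\longrightarrow\m,\qquad[g,s]\longmapsto gs.$$
In this section we establish the facts about $a$ that we need.

\subsection{The four families}\label{subsect families}

Magical triples are classified by their weighted Dynkin diagrams in \cite[Theorem 3.1]{Cayley}. Translated by the tables of \cite{CM}, the list is as follows. In each case we define the ideal $\fk\subset\h$.
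\begin{enumerate}
\item (Split). The triple is principal, so $\fc=0$. Put $\fk=\h$.
\item (Tube type). We have $\g=\g_{-2}\oplus\g_0\oplus\g_2$ and $\h=\g_0$. Put $\fk=\CC h$, the center of $\h$.
\item (Orthogonal). We have $\g=\mathfrak{so}(V\oplus W)$ and $\h=\mathfrak{so}(V)\oplus\mathfrak{so}(W)$, where $3\le p=\dim V<q=\dim W$. The element $f$ has Jordan type $(2p-1,1^{q-p+1})$, and $h$ has eigenvalues $2(p+1-2i)$, $1\le i\le p$, on $V$. Put $\fk=\mathfrak{so}(V)$.
\item (Quaternionic). The algebra $\g$ has type $F_4$, $E_6$, $E_7$ or $E_8$, and $\rho$ is principal in a subalgebra $\fd$ of type $D_4$ generated by long root vectors.
\end{enumerate}

We need more notation in case (4). Let $\gamma_0,\dots,\gamma_3$ be the simple roots of $\fd$, with $\gamma_0$ the central node. Put $\beta=\gamma_0+\dots+\gamma_3$ and $\gamma_4=\beta+\gamma_0$. The roots $\gamma_1,\dots,\gamma_4$ are mutually orthogonal with sum $2\beta$. Choose root vectors $f_i$ for $-\gamma_i$ with $f=f_0+\dots+f_3$, and put $\kappa_r=\gamma_1^\vee+\dots+\gamma_r^\vee$. Then
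\begin{equation}\label{eqn D4}
h=10\beta^\vee-4\kappa_3,\qquad|h|^2=28|\beta^\vee|^2,\qquad|\kappa_r|^2=r|\beta^\vee|^2 .
\end{equation}
Let $\g^i$, $-2\le i\le2$, be the eigenspaces of $\beta^\vee$. A root outside $\fd$ takes the values $0,\pm1$ on the coroots of $\fd$, so $\g/\fd$ is a sum of trivial and $8$-dimensional $\fd$-modules. Hence $\fv\subset\g_2\oplus\g_6\oplus\g_{10}$, and $\sigma=(-1)^{h/2}=(-1)^{\beta^\vee}$. Thus $\m=\g^{-1}\oplus\g^1$, and $\h$ is the sum of the root $\mathfrak{sl}_2$ of $\beta$ and a simple ideal of type $C_3$, $A_5$, $D_6$ or $E_7$. We let $\fk$ be this $\mathfrak{sl}_2$, so that $h_\fk=4\beta^\vee$.

In all cases the orthogonal decomposition $\h=\fk\oplus\fk^\perp$ is $H$-stable, and
\begin{equation}\label{eqn c perp}
\fc\subset\fk^\perp .
\end{equation}
In case (3) this holds because $\fc\subset\mathfrak{so}(W)$. In case (4) it holds because $\fk\subset\fd$, and $\fd$ has no trivial summand under $\rho$. We write $H^\perp$ for the connected normal subgroup of $H$ with Lie algebra $\fk^\perp$.

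\subsection{An \'etale model}

Let $P=H_0\ltimes U$ be the stabilizer in $H$ of the filtration $\g_{\ge j}$, where $H_0$ is the centralizer of $h$ and $\mathrm{Lie}(U)=\h_{>0}$. Put
$$\Omega=\{x\in\m_{-2}:\ \ad_x^j:\g_j\to\g_{-j}\text{ is bijective for all }j>0\}.$$
If $x\in\Omega$ then $[\h_0,x]=\m_{-2}$. So $\Omega$ is the open $H_0$-orbit in $\m_{-2}$, namely $H_0f\simeq H_0/C$. Part (2) of the next lemma is Kostant's slice argument, as used in \cite{CS}.

\begin{lem}\label{lem model}
\begin{enumerate}
\item For $s\in S$, the map $\ad_s:\h/\fc\to\m/\fv$ is bijective. Hence $a$ is \'etale.
\item The natural map $X\to H\times^P(\Omega+\m_{\ge0})$ is an isomorphism. In particular, if $g\in P$ and $gS$ meets $S$, then $g\in C$.
\end{enumerate}
\end{lem}
\begin{proof}
The map in (1) is filtered for the $h$-weight, and its associated graded $\ad_f$ is bijective by \eqref{eqn magical}. For (2), equation \eqref{eqn magical} shows that $\ad_f$ maps $\h_{j+2}$ isomorphically onto a complement of $\fv_j$ in $\m_j$ for all $j\ge0$. By induction on the weight, $U\times S\to f+\m_{\ge0}$ is an isomorphism. Since $\Omega=H_0/C$, we get $P\times^CS\simeq\Omega+\m_{\ge0}$.
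\end{proof}

We let $\Gm$ act on $X$ by scaling $\Omega+\m_{\ge0}$. The grading action of \cite{CHY} is the square of this action.

\subsection{Degenerate leading terms}

By the graded Jacobson--Morozov theorem, every $f'\in\m_{-2}$ belongs to a triple $\rho'=(e',h',f')$, possibly zero, with $e'\in\m_2$ and $h'\in\h_0$. The cocharacter $\lambda=h-h'$ centralizes $\rho'$, so $(\lambda,h')=0$ and $|\lambda|^2=|h|^2-|h'|^2$. As $\g$ has finitely many nilpotent orbits, we may define
\begin{equation}\label{eqn delta}
\delta:=\tfrac12\min\{|h-h'|:\ \rho'\text{ as above},\ h'\neq h\}>0 .
\end{equation}
In tube type, for instance, $2\delta$ is the length of the coroot of a long root.

\begin{lem}\label{lem positivity}
For every such $\rho'$ we have $\m_0\oplus\g_{>0}\subset\g_{\lambda\ge0}$.
\end{lem}
\begin{proof}
We may conjugate $\rho'$ by $H_0$. Let $\theta$ be the composition of $\sigma$ with the Weyl element of $\rho$. This automorphism of $\g$ acts on $\g_0=\fc\oplus\fq$, where $\fq=[f,\g_2]$, by $1$ on $\fc$ and by $-1$ on $\fq$. It preserves $\h_0$, and $\m_0\subset\fq$.

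The subspace $\m_{-2}\cap\ker(\ad_{e'})$ is a complement to $[\h_0,f']$ in $\m_{-2}$, so its translate by $f'$ meets $\Omega$. On this subspace $h=-2$ and $h'\ge0$, so $\lambda<0$. After conjugating $\rho'$ we therefore have
\begin{equation}\label{eqn f degenerates}
f\in f'+\g_{\lambda<0}.
\end{equation}
Every Borel subalgebra of $\h_0$ contains a $\theta$-stable Cartan subalgebra \cite[Section 2]{HW}. Conjugating $\rho'$ by an element of $\exp(\h_0\cap\g_{\lambda<0})$, which preserves \eqref{eqn f degenerates}, we may thus assume that $\lambda$ lies in a $\theta$-stable Cartan subalgebra.

Then $\lambda_+=(\lambda+\theta\lambda)/2$ is a cocharacter in $\fc$. It commutes with $f$ and $\lambda$, hence with $f'$, which is the component of $f$ of $\lambda$-weight zero. So $\lambda_+$ is orthogonal to $h=[e,f]$ and to $h'=[e',f']$. This gives $|\lambda_+|^2=(\lambda_+,\lambda)=0$, that is, $\lambda\in\fq$.

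It follows that $[\lambda,\m_0]\subset\fc\cap\m=0$. Moreover $\theta$ reverses $\lambda$-weights, so the identity $x=(x+\theta x)-\theta x$ shows that $\g_0\subset\fc+\g_{\lambda\le0}$. By \eqref{eqn f degenerates}, we obtain $\g_{-2j}=\ad_f^j(\g_0)\subset\g_{\lambda\le0}$ for all $j\ge1$. Duality under the Killing form finishes the proof.
\end{proof}

\subsection{The nilpotent cone}

The map $a$ is usually not injective. However, we have the following.

\begin{lem}\label{lem nilpotent}
A nilpotent element of $\m$ has at most one preimage under $a$.
\end{lem}
\begin{proof}
Let $y\in\m$ be nilpotent, and choose $\eta\in\h$ with $[\eta,y]=-2y$. Suppose $y=gs$ with $g\in H$ and $s=f+v\in S$. Then
$$[g^{-1}\eta-h,s]=-2v-[h,v]\in\fv .$$
By Lemma \ref{lem model}(1) we get $g^{-1}\eta-h\in\fc$, so $gh_\fk=\eta_\fk$ by \eqref{eqn c perp}. Thus $gh_\fk$ is the same for all preimages $[g,s]$ of $y$. By Lemma \ref{lem model}(2), it remains to prove the following: if $g\in H$ fixes $h_\fk$ and $gs_1=s_2$ with $s_1,s_2\in S$, then $g\in P$.

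In cases (1) and (2) we have $h_\fk=h$, and this is clear.

In case (3), $g$ preserves the top eigenline $\CC v$ of $h_\fk$ in $V$. For any $s\in S$ and $1\le k\le p-1$, the vectors $v,sv,\dots,s^{k-1}v$ span $(V\oplus W)_{\ge2(p-k)}$. So $g$ preserves these subspaces and their orthogonals, whence $g\in P$.

In case (4), $g$ preserves each $\g^i$. By \eqref{eqn D4}, the $\g^{-1}$-component of any $s\in S$ lies in $f_1+f_2+f_3+\g_{\kappa_3<-2}$. The weight filtration of this nilpotent element is therefore $\g_{\kappa_3\le j}$, and $g$ must preserve this filtration. By \eqref{eqn D4} again, $g$ preserves every $\g_{\ge j}$.
\end{proof}

\section{Cayley morphism}\label{sect open}

We now pass to stacks of sections. In the notation of Section \ref{sect Lie}, the Cayley morphism is
$$\Psi:\Cay=\mathrm{Sect}(\Sigma,[X_L/H])\longrightarrow\mathrm{Sect}(\Sigma,[\m_L/H])=\Higgs.$$
Its fiber over $(E,\varphi)$ parametrizes the lifts of $\varphi$ along $a$. By Lemma \ref{lem model}, a lift is a $P$-reduction of $E$ in which $\varphi$ takes all its values in $\Omega+\m_{\ge0}$. We call $(E,\varphi)$ \textit{Cayley} if a lift exists.

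Equivalently, $E$ is induced from $F\times L^{1/2}$, for a $C$-bundle $F$, by the homomorphism $(c,t)\mapsto c\,t^h$, and $\varphi=f+\psi$ with $\psi$ valued in $\fv$. In that case
\begin{equation}\label{eqn adjoint}
\g_E=\bigoplus_j(\g_j)_F\otimes L^{j/2}.
\end{equation}
We write $E_h$ for the bundle obtained when $F$ is trivial. Every element of $\m_{-2}$ defines a Higgs field on $E_h$.

Theorem \ref{thm A} follows from the next two statements.

\begin{prop}\label{prop affine}
The morphism $\Psi$ is affine and \'etale, and its image is not closed.
\end{prop}
\begin{proof}
Embed $X$ over $\m$ as a closed $H\times\Gm$-subvariety of $\m\times R$, for some representation $R$. Given a family of Higgs bundles over a scheme $T$, a lift is then a section of a vector bundle on $\Sigma\times T$ which factors through a given closed subscheme. Since $\Sigma$ is projective, the sections of the bundle are represented by an affine $T$-scheme, and factoring is a closed condition. So $\Psi$ is affine and of finite presentation on classical truncations. Its relative tangent complex vanishes because $a$ is \'etale, as in \cite[Theorem 4.12]{CHY}.

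Finally, $(E_h,tf)$ is Cayley for $t\neq0$. It is not Cayley for $t=0$, since $0\notin a(X)$.
\end{proof}

\begin{rem}
The proof of \cite[Theorem 4.15]{CHY} relies on Lemma 4.14 of \textit{op. cit}, according to which extension of structure group from a reductive subgroup is universally closed. This fails for the trivial subgroup of $\Gm$, where the nonempty fibers are copies of $\Gm$.
\end{rem}

Since $a$ is \'etale and separated, the diagonal is open and closed in $X\times_\m X$. Its complement $Z$ is an affine $H\times\Gm$-variety.

\begin{thm}\label{thm open}
Let $n\le\infty$ be the order of $L$. Let $\Gamma\subset\Gm$ be the group of $n$th roots of unity, with $\Gamma=\Gm$ if $n=\infty$. Then $\Psi$ is an open immersion if and only if $\Gamma$ has no fixed point on $Z\git H$. This holds unless $n$ is finite and divides a fundamental degree of $\g$.
\end{thm}
\begin{proof}
The map $Z\to Z\git H$ is surjective, so by Lemma \ref{lem nilpotent} the equivariant map $Z\git H\to\g\git G$ misses the origin. This proves the last assertion.

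By Proposition \ref{prop affine}, $\Psi$ is an open immersion if and only if no Higgs bundle has two lifts. As $\Sigma$ is connected, a pair of distinct lifts is the same as a section of $[Z_L/H]$. Such a section gives a graded homomorphism
$$\CC[Z]^H\longrightarrow\bigoplus_{j\in\ZZ}H^0(\Sigma,L^j).$$
If $n$ is finite, it kills all degrees not divisible by $n$, and evaluation at a point of $\Sigma$ gives a $\Gamma$-fixed point. If $n=\infty$, the target vanishes in all positive degrees or in all negative degrees. Projection to degree zero is then a ring homomorphism, and we again get a fixed point.

Conversely, suppose there is a fixed point, so that $n$ is finite. Let $x\in Z$ lie on the unique closed orbit above it, and let $\epsilon$ generate $\Gamma$. Then $\epsilon x=gx$ for some $g\in H$. As $H_1(\Sigma,\ZZ)$ is free, $L$ is flat with monodromy $\epsilon^\chi$ for some homomorphism $\chi:\pi_1(\Sigma)\to\ZZ$. Let $E$ be the flat $H$-bundle with monodromy $g^{-\chi}$. Then $x$ defines a flat section of the $Z$-bundle associated to $E\times L$, and this section is algebraic by GAGA.
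\end{proof}

\begin{ex}
Let $G=\mathrm{PGL}_2$, and let $H$ be the normalizer of the diagonal torus. If $b,c$ are the off-diagonal entries on $\m$, then $X=\{b\ne0\}\sqcup\{c\ne0\}$ and $\CC[Z]^H=\CC[(bc)^{\pm1}]$. So $\Psi$ is an open immersion exactly when $L^2$ is nontrivial.
\end{ex}

\begin{cor}\label{cor descent}
If $\ell>0$, a Higgs bundle which becomes Cayley on a cover is Cayley.
\end{cor}
\begin{proof}
We may take the cover to be Galois. The lift on the cover is unique by Theorem \ref{thm open}, so it is Galois invariant and descends.
\end{proof}

\section{Filtrations and instability}\label{sect filtrations}

We first recall Harder--Narasimhan theory in a form convenient for us. We then prove the dichotomy on which the rest of the article rests, Proposition \ref{prop dichotomy}.

\subsection{Degrees}

Let $\KK$ be an algebraic closure of $\CC(\Sigma)$. Given $(E,\varphi)$, trivialize $E$ and $L$ over $\KK$, so that $\varphi\in\m_\KK$. For a cocharacter $\lambda\in\g_\KK$, the subspaces $\g_{\lambda\ge j}$ extend to subbundles of $\g_E$ on some cover. We put
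$$\deg\lambda=\deg_E\lambda:=\sum_j j\,\deg\gr_j^\lambda\,\g_E .$$
We call $\lambda$ \textit{invariant} if $\varphi\in\g_{\lambda\ge0}$. Two cocharacters are \textit{equivalent} if they define the same filtration. Since two parabolic subgroups contain a common maximal torus, any two cocharacters in $\g_\KK$, or in $\h_\KK$, are equivalent to commuting ones. We use two standard properties.

\begin{itemize}
\item (Concavity). On the cocharacters in a Cartan subalgebra of $\g_\KK$ or of $\h_\KK$, the function $\deg$ is concave, and it is linear on each closed Weyl chamber of that Lie algebra \cite{Behrend}. On a chamber, $\deg\lambda$ is the degree of the corresponding Borel reduction with respect to the character $(\lambda,\cdot\,)$.
\item (Specialization). In a family over a discrete valuation ring, a filtration defined by a cocharacter in $\h_\KK$ on the generic fiber specializes to one in the same $H$-conjugacy class, because flag varieties are projective. Conditions $\varphi\in\g_{\lambda\ge j}$ are preserved. The degree does not decrease, since the new subbundles are the saturations of the flat limits of the old ones.
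\end{itemize}

In particular $\deg\lambda=\deg\lambda_\fk+\deg(\lambda-\lambda_\fk)$ for $\lambda\in\h_\KK$, and $\deg\lambda_\fk$ depends on $E$ only through $E/H^\perp$.

The \textit{Harder--Narasimhan cocharacter} $\mu$ of $(E,\varphi)$ is the invariant cocharacter maximizing
$$Q(\nu)=2\deg\nu-|\nu|^2;$$
see \cite{Behrend,HLH} for this formalism. On a fixed cover a maximizer exists because degrees of subbundles of $\g_E$ are integers bounded above. By concavity it is unique up to equivalence, so by Galois descent its filtration is defined on $\Sigma$ and does not depend on the cover. Uniqueness also makes the filtration $\sigma$-stable, so we may take $\mu\in\h_\KK$. By scaling we find
\begin{equation}\label{eqn HN}
\deg\mu=|\mu|^2=Q(\mu),\qquad\deg\nu\le|\mu||\nu|\ \text{ for all invariant }\nu .
\end{equation}
Semistability means $\mu=0$.

Let $\xi$ be the Harder--Narasimhan cocharacter of $(E,0)$. The bundle $\gr^\xi_j\,\g_E$ is semistable of slope $j$ \cite[Section 10]{AB}.

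\begin{defn}
The \textit{Toledo cocharacter} of $E$ is $\tau=\tau(E):=\xi_\fk$.
\end{defn}

Up to equivalence, $\tau$ is the unique maximizer of $Q$ on $\fk_\KK$. Hence it depends only on $E/H^\perp$, and it satisfies the analogue of \eqref{eqn HN} for all cocharacters $\nu\in\fk_\KK$.

\begin{lem}\label{lem Cayley invariants}
A Cayley Higgs bundle has a trivialization in which $\varphi\in\Omega+\m_{\ge0}$ and $\deg h=\frac\ell2|h|^2$. Its Toledo cocharacter is $H$-conjugate to $\frac\ell2h_\fk$.
\end{lem}
\begin{proof}
The first claim follows from \eqref{eqn adjoint}, as $\g_j\simeq\g_{-j}$ as $C$-modules. On a cover, $F$ reduces to the identity component of $C$, which lies in $H^\perp$ by \eqref{eqn c perp}. There we have $E/H^\perp\simeq E_h/H^\perp$, and for $E_h$ we have $\xi=\frac\ell2h$.
\end{proof}

\subsection{A dichotomy}

\begin{lem}\label{lem AM}
Let $\zeta\in\h_\KK$ be a cocharacter with $\varphi\in\g_{\zeta\ge-c}$, where $c>0$. Let $f'$ be the component of $\varphi$ of weight $-c$, and let $(e',h',f')$ be a triple with $h'\in\h_\KK$ commuting with $\zeta$. If $t\ge0$, and $\zeta$ and $\zeta-th'$ lie in a common closed Weyl chamber of $\h_\KK$, then
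$$\deg(\zeta-th')\ge\deg\zeta-t\,\frac\ell2\,|h'|^2 .$$
\end{lem}
\begin{proof}
The Higgs field induces a map $\bar\varphi:\gr^\zeta\g_E\to\gr^\zeta\g_E\otimes L$, generically equal to $\ad_{f'}$. Filter $\gr^\zeta\g_E$ by the subbundles with generic fibers $\g_{h'\le j}$, and call the graded pieces $\mathcal G_j$. For $j>0$ the map
\begin{equation}\label{eqn lefschetz}
\bar\varphi^j:\mathcal G_j\longrightarrow\mathcal G_{-j}\otimes L^j
\end{equation}
is generically bijective, so $\deg\mathcal G_j-\deg\mathcal G_{-j}\le j\ell\,\mathrm{rk}\,\mathcal G_j$. Multiplying by $j$ and summing gives
\begin{equation}\label{eqn AM}
\sum_jj\deg\mathcal G_j\le\frac\ell2|h'|^2,
\end{equation}
with equality only if all the maps \eqref{eqn lefschetz} are isomorphisms. Now $\deg(\zeta-th')=\deg\zeta-t\sum_jj\deg\mathcal G_j$ for small $t\ge0$, and hence on the whole segment by linearity.
\end{proof}

\begin{prop}\label{prop dichotomy}
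Let $\ell>0$. Suppose that in some trivialization $\varphi\in\m_{\ge-2}$ and $\deg h\ge\frac\ell2|h|^2$. Then $(E,\varphi)$ is Cayley or $|\mu|\ge\delta\ell$.
\end{prop}
\begin{proof}
Let $f'\in\m_{-2}$ be the leading term of $\varphi$, and define $\lambda=h-h'$ as before. By Lemma \ref{lem positivity}, $\lambda$ is invariant. By the same lemma, no root is positive on $h$ and negative on $\lambda$, so $h$ and $\lambda$ lie in a common closed chamber. Lemma \ref{lem AM} gives
$$\deg\lambda\ge\frac\ell2\big(|h|^2-|h'|^2\big)=\frac\ell2|\lambda|^2 .$$
If $\lambda\ne0$, then $|\mu|\ge\frac\ell2|\lambda|\ge\delta\ell$ by \eqref{eqn HN}.

If $\lambda=0$, the left side of \eqref{eqn AM} is $\deg h$, so equality holds there. Hence, in the $P$-reduction defined by $h$ on a cover, the leading term of $\varphi$ lies in $\Omega$ at every point. We conclude by Corollary \ref{cor descent}.
\end{proof}

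\subsection{Reduction to the semistable case}\label{subsect twist}

Choose the trivialization so that $\mu\in\h$, and choose $N>0$ such that $N\mu$ integrates to a homomorphism $\Gm\to H$. The Rees construction gives a morphism
\begin{equation}\label{eqn Rees}
[\mathbf A^1/\Gm]\longrightarrow\Higgs
\end{equation}
sending $1$ to $(E,\varphi)$ and $0$ to the associated graded $(E^0,\varphi^0)$. The structure group of $E^0$ is the centralizer of $\mu$, and $\varphi^0$ is the component of $\varphi$ of $\mu$-weight zero.

On a cover, choose a line bundle of degree $-1/N$. Twist $E^0$ by it through the central subgroup $t^{N\mu}$, and call the result $E^1$. Then $\varphi^0$ is also a Higgs field on $E^1$. For a cocharacter $\nu$ commuting with $\mu$ and for small $t>0$, the definitions give
\begin{equation}\label{eqn twist}
\deg_E(\mu+t\nu)=\deg_E\mu+t\deg_{E^0}\nu,\qquad\deg_{E^1}\nu=\deg_{E^0}\nu-(\mu,\nu).
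\end{equation}
By concavity $\deg_{E^0}\nu\ge\deg_E\nu$, so
\begin{equation}\label{eqn compare}
\deg_{E^1}\nu\ge\deg_E\nu-(\mu,\nu).
\end{equation}

\begin{lem}\label{lem twist}
Let $\ell>0$. The Higgs bundle $(E^1,\varphi^0)$ is semistable. If it is Cayley, then $(E^0,\varphi^0)$ and $(E,\varphi)$ are Cayley and $\mu_\fk=0$.
\end{lem}
\begin{proof}
Let $\nu$ be the Harder--Narasimhan cocharacter of $(E^1,\varphi^0)$. Its filtration is preserved by the automorphisms $t^{N\mu}$, so we may take $\nu$ to commute with $\mu$. For small $t>0$ the cocharacter $\mu+t\nu$ is invariant for $\varphi$, so $Q(\mu+t\nu)\le Q(\mu)$. By \eqref{eqn twist} this gives $|\nu|^2=\deg_{E^1}\nu\le0$.

Since $a$ has finite fibers, the connected group $t^{N\mu}$ fixes every point of $X$ lying over a value of $\varphi^0$. Twisting therefore does not affect lifts of $\varphi^0$, and $(E^0,\varphi^0)$ is Cayley by Corollary \ref{cor descent}. If $[g,s]\in X$ is such a fixed point, then $g^{-1}\mu\in\fc$, so $\mu_\fk=0$. Finally the image of $\Psi$ is open, so it contains the image of \eqref{eqn Rees}.
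\end{proof}

\section{A Milnor--Wood inequality for magical triples}\label{sect MW}

In this section $\ell>0$. We prove Theorem \ref{thm B}, starting with semistable Higgs bundles.

\subsection{The semistable case}

\begin{prop}\label{prop MW}
Let $(E,\varphi)$ be semistable. Then $|\tau|\le\frac\ell2|h_\fk|$. If $\tau$ is $H$-conjugate to $\frac\ell2h_\fk$, then $(E,\varphi)$ is Cayley.
\end{prop}
\begin{proof}
\textit{Split case.} Here $\tau=\xi$. A semistable bundle of negative slope has no sections, so $\varphi\in\g_{\xi\ge-\ell}$. Write $\xi=\sum c_i\varpi_i$ with $c_i\ge0$, for a suitable system of fundamental coweights $\varpi_i$ of $\g_\KK$. Suppose $c_i>\ell$. Then $\varpi_i$ is invariant. The cocharacter $\xi+t\varpi_i$ stays in the chamber for small $|t|$, and $Q$ is maximal at $t=0$, so $\deg\varpi_i=(\xi,\varpi_i)>0$. This contradicts semistability.

Hence all $c_i\le\ell$. As $(\varpi_i,\varpi_j)\ge0$, we get $|\xi|\le\ell\,|\sum\varpi_i|=\frac\ell2|h|$. If $\xi=\frac\ell2h$, then $\varphi\in\m_{\ge-2}$ and $\deg h=\frac\ell2|h|^2$, and Proposition \ref{prop dichotomy} applies.

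\smallskip
\textit{Tube type.} Here $\tau=dh$ with $\deg h=d|h|^2$, and $\m=\m_{\ge-2}$. If $d\ge\ell/2$, then $(E,\varphi)$ is Cayley by Proposition \ref{prop dichotomy}, and $d=\ell/2$ by Lemma \ref{lem Cayley invariants}. The triple $(f,-h,e)$ is magical with the same involution, and gives $d\ge-\ell/2$.

\smallskip
\textit{Orthogonal case.} On a cover we have $\g_E=\mathfrak{so}(\mathcal V\oplus\mathcal W)$ for orthogonal bundles $\mathcal V,\mathcal W$ exchanged by $\varphi$. By semistability, isotropic $\varphi$-invariant subbundles have degree at most $0$. The eigenvalues of $\tau$ on $V$ are the Harder--Narasimhan slopes $\tau_1\ge\dots\ge\tau_p$ of $\mathcal V$, and $\tau_{p+1-i}=-\tau_i$.

Suppose $\tau_k-\tau_{k+1}>2\ell$ for some $k$. By symmetry we may take $k\le p/2$. Then $\tau_{k+1}\ge-\tau_k$, so $\tau_k>\ell$. The rank $k$ step $\mathcal V_k$ of the filtration is isotropic, and it is $\varphi^2$-invariant by comparison of slopes. So the saturation of $\mathcal V_k\oplus\varphi(\mathcal V_k\otimes L^{-1})$ is isotropic and invariant. It has positive degree, because all slopes of $\mathcal V_k\otimes L^{-1}$ are positive. This is impossible. Hence all gaps are at most $2\ell$, so $|\tau_i|\le|p+1-2i|\,\ell$, which proves the inequality.

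Now suppose $\tau=\frac\ell2h_\fk$. Then $\mathcal V_1$ is a line bundle of degree $(p-1)\ell$, and $\varphi^2\mathcal V_i\subset\mathcal V_{i+1}\otimes L^2$. Let $v$ span $\mathcal V_1$ over $\KK$. The pairing $\langle v,\varphi^jv\rangle$ defines a section of $\mathcal V_1^{-2}\otimes L^j$, so it vanishes for $j<2p-2$. Thus
$$I_k=\mathrm{span}(v,\varphi v,\dots,\varphi^{k-1}v),\qquad1\le k\le p-1,$$
is isotropic, and $\varphi I_{p-1}\subset I_{p-1}^\perp$. If $I_k$ has dimension $k$, the subbundle it spans satisfies
\begin{equation}\label{eqn flag}
\deg I_k\ge\sum_{j=1}^k(p-j)\ell>0,
\end{equation}
so $I_k$ is not invariant. By induction, $\dim I_k=k$ for all $k\le p-1$.

Let $\zeta\in\h_\KK$ split the flag formed by the $I_k$ and their orthogonals, with weight $2(p-k)$ on $I_k/I_{k-1}$. Then $\varphi\in\g_{\zeta\ge-2}$. On $V$, the cocharacter $\zeta$ induces the Harder--Narasimhan filtration, which is the filtration of $h_\fk$. On $W$ it induces an isotropic flag of dimension less than $q/2$, and $\mathrm{SO}(W)$ acts transitively on such flags. So $\zeta$ is $H$-conjugate to $h$. Finally, $\deg\zeta$ is a positive multiple of $\sum_k\deg I_k$, and the lower bounds in \eqref{eqn flag} are the values for $E_h$. Hence $\deg\zeta\ge\frac\ell2|h|^2$, and Proposition \ref{prop dichotomy} applies.

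\smallskip
\textit{Quaternionic case.} Trivialize so that $\tau=d\beta^\vee$ with $d\ge0$. By Lemma \ref{lem Cayley invariants}, it suffices to show that $d\ge2\ell$ forces $(E,\varphi)$ to be Cayley. Assume $d\ge2\ell$, so that $\deg\beta^\vee=d|\beta^\vee|^2$.

The module $\g^{-1}$ is the Freudenthal triple system of dimension $14$, $20$, $32$ or $56$. The connected subgroup of $H$ with Lie algebra $\g^0$ has exactly five orbits on it, counting zero \cite{LM}. The elements $f_1+\dots+f_r$, $0\le r\le4$, represent them, since their neutral elements $\kappa_r$ have different norms. We may thus assume that the $\g^{-1}$-component of $\varphi$ is $f_1+\dots+f_r$.

The only roots of $\h$ not vanishing on $\beta^\vee$ are $\pm\beta$, and $\beta(\kappa_r)=r$. So Lemma \ref{lem AM} applies for $0\le t\le\frac12$ and gives
\begin{equation}\label{eqn quaternionic}
\deg(\beta^\vee-t\kappa_r)\ge\Big(d-\frac{tr\ell}{2}\Big)|\beta^\vee|^2 .
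\end{equation}
A root other than $\gamma_i$ takes a value at most $1$ on $\gamma_i^\vee$, so the eigenvalues of $\kappa_r$ on $\g$ are at most $\max(2,r)$. If $r\le2$, it follows that $\beta^\vee-\frac12\kappa_r$ is invariant. If $r=4$, this cocharacter is zero. In both cases \eqref{eqn quaternionic} says that its degree is positive, which is impossible.

Hence $r=3$. By \eqref{eqn D4}, the eigenvalues of $h$ on $\g^1$ are at least $-2$, so $\varphi\in\m_{\ge-2}$. Taking $t=\frac25$ in \eqref{eqn quaternionic} gives
$$\deg h\ge(10d-6\ell)|\beta^\vee|^2\ge14\,\ell\,|\beta^\vee|^2=\frac\ell2|h|^2 .$$
We conclude by Proposition \ref{prop dichotomy}.
\end{proof}

\begin{ex}
Let $(E,\varphi)$ be semistable. In case (3) with $H=\mathrm S(\mathrm O_p\times\mathrm O_q)$, the bound $\tau_1\ge(p-1)\ell$ forces every gap to equal $2\ell$. So $(E,\varphi)$ is Cayley if and only if $\mathcal V$ has a line subbundle of degree $(p-1)\ell$. In case (4), line subbundles of the rank $3$ bundle $\fk_E$ have degree at most $4\ell$, and this degree occurs exactly when $(E,\varphi)$ is Cayley.
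\end{ex}

\subsection{The whole stack}

\begin{proof}[Proof of Theorem \ref{thm B}]
We use the semistable Higgs bundle $(E^1,\varphi^0)$ of Section \ref{subsect twist}. Choose commuting representatives of $\mu$ and $\tau$. By \eqref{eqn compare} and Proposition \ref{prop MW},
$$|\tau|^2=\deg_E\tau\le\deg_{E^1}\tau+(\mu_\fk,\tau)\le\Big(\frac\ell2|h_\fk|+|\mu_\fk|\Big)|\tau| .$$
This is the inequality. By Theorem \ref{thm open}, it remains to identify the points of the image.

Suppose $\mu_\fk=0$ and $\tau$ is conjugate to $\frac\ell2h_\fk$. Both $t^{N\mu}$ and $\exp(\h_{\mu>0})$ lie in $H^\perp$, so $E^1/H^\perp\simeq E/H^\perp$. Hence $(E^1,\varphi^0)$ is Cayley by Proposition \ref{prop MW}, and $(E,\varphi)$ is Cayley by Lemma \ref{lem twist}.

Conversely, let $(E,\varphi)$ be Cayley. Lemma \ref{lem Cayley invariants} gives the value of $\tau$. Take a trivialization as in that lemma. After changing it by an element of $U(\KK)$, we may assume that $\mu$ commutes with $h$. The leading term $x\in\Omega$ of $\varphi$ then lies in $\g_{\mu\ge0}$, so the bijections $\ad_x^j:\g_j\to\g_{-j}$ do not lower $\mu$-weights. Therefore
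$$(\mu,h)=\sum_{j>0}j\big(\mathrm{tr}(\ad_\mu|\g_j)-\mathrm{tr}(\ad_\mu|\g_{-j})\big)\le0 .$$
By \eqref{eqn compare} we get $\deg_{E^1}h\ge\frac\ell2|h|^2$, and also $\varphi^0\in\m_{\ge-2}$. Proposition \ref{prop dichotomy} shows that $(E^1,\varphi^0)$ is Cayley, and Lemma \ref{lem twist} gives $\mu_\fk=0$.
\end{proof}

Call a point $(F,\psi)$ of $\Cay$ \textit{semistable} if $\deg_F\nu\le0$ for every cocharacter $\nu\in\fc_\KK$ with $\psi\in\fv_{\nu\ge0}$. Here the degree is computed on $\g_F$.

\begin{cor}\label{cor stability}
The Harder--Narasimhan filtration of $\Psi(F,\psi)$ is induced by such a cocharacter $\nu$. In particular, $(F,\psi)$ is semistable if and only if $\Psi(F,\psi)$ is.
\end{cor}
\begin{proof}
The last paragraph of the preceding proof shows that $(E^0,\varphi^0)$ is Cayley. So \eqref{eqn Rees} factors through the open substack $\Cay$. By the Rees correspondence \cite[Section 1]{Heinloth}, such a factorization is a filtration of $F$ by some $\nu\in\fc_\KK$ with $\psi\in\fv_{\nu\ge0}$. For the second claim, every such $\nu$ is invariant for $f+\psi$, and $\deg_E\nu=\deg_F\nu+\frac\ell2(h,\nu)=\deg_F\nu$ by \eqref{eqn adjoint}.
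\end{proof}

\section{Closedness and good moduli spaces}\label{sect closed}

We can now say exactly when the existence part of the valuative criterion holds for $\Psi$.

\subsection{The valuative criterion}

\begin{thm}\label{thm valuative}
Let $\ell>0$, and consider a family of Higgs bundles over a discrete valuation ring whose generic fiber is Cayley. Let $\mu_\eta$ and $\mu_0$ be the Harder--Narasimhan cocharacters of the generic and special fibers. The special fiber is Cayley if and only if $(\mu_0)_\fk=0$. This is the case if $|\mu_0|=|\mu_\eta|$, and also if $|\mu_0|<\delta\ell$.
\end{thm}
\begin{proof}
The condition is necessary by Theorem \ref{thm B}. Suppose it holds, and let $\tau_0$ be the Toledo cocharacter of the special fiber. The generic Toledo cocharacter specializes to some $\zeta$ conjugate to $\frac\ell2h_\fk$, with $\deg\zeta\ge|\zeta|^2$. By the inequality of Theorem \ref{thm B},
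$$Q(\zeta)\ge|\zeta|^2\ge|\tau_0|^2=Q(\tau_0).$$
So $\zeta$ is equivalent to $\tau_0$, and the special fiber is Cayley by Theorem \ref{thm B}.

If $|\mu_0|=|\mu_\eta|$, the specialization $\nu$ of $\mu_\eta$ is invariant and satisfies $Q(\nu)\ge|\mu_\eta|^2=Q(\mu_0)$. Hence $\mu_0$ is equivalent to $\nu$, whose $\fk$-component vanishes.

If $|\mu_0|<\delta\ell$, specialize the filtration by $h$ of Lemma \ref{lem Cayley invariants}, and apply Proposition \ref{prop dichotomy} to the special fiber.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm C}]
Over the substacks in (1) and (2), the image of the quasi-compact open immersion $\Psi$ is stable under specialization by Theorem \ref{thm valuative}. Hence it is closed.

To see that $\delta$ is optimal, choose $\rho'$ with $|h-h'|=2\delta$, and put $\lambda=h-h'$. The Higgs bundle $(E_h,f')$ lies in the closure of the image, because $\Omega$ is dense in $\m_{-2}$. Since $|h'|<|h|$, the element $f'$ lies in the boundary of the orbit $Hf$. Its centralizer in $\h$ therefore has dimension greater than $\dim\fc$. By Lemma \ref{lem model}(1), $f'\notin a(X)$, so $(E_h,f')$ is not Cayley.

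Decompose the $j$-eigenspace of $\lambda$ into irreducible $\rho'$-modules. This exhibits $(\g_{E_h},\ad_{f'})$ as a direct sum of chains
$$L^{j/2}\otimes\big(L^{k/2}\to L^{k/2-1}\to\dots\to L^{-k/2}\big),$$
each of which is a semistable Higgs bundle of slope $j\ell/2$. Hence $\deg\nu\le\frac\ell2|\lambda||\nu|$ for every invariant $\nu$, that is, $|\mu|\le\delta\ell$. So (2) fails for any larger constant.

Finally, suppose $\ell\le0$. Then the cocharacter $\xi=\frac\ell2h$ of $E_h$ is invariant for $tf$. Thus $\mu$ is constant along the family $(E_h,tf)$, which is Cayley exactly for $t\ne0$.
\end{proof}

\subsection{Good moduli spaces}

The semistable locus of the stack $\mathrm{Higgs}^L_G$ of $G$-Higgs bundles has a good moduli space, constructed by geometric invariant theory \cite{Schmitt}. Its preimage in $\Higgs$ is the semistable locus. The morphism $\Higgs\to\mathrm{Higgs}_G^L$ is affine by the argument of Proposition \ref{prop affine}, because $G\times^H\m$ is affine. So the semistable locus of the classical truncation of $\Higgs$ has a good moduli space $\mathcal M_L(G^\RR)$ \cite[Lemma 4.14]{Alper}.

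\begin{cor}\label{cor moduli}
Let $\Sigma$ have any genus and let $\deg L>0$. The semistable locus of $\Cay$ has a good moduli space, which $\Psi$ maps isomorphically onto a union of connected components of $\mathcal M_L(G^\RR)$. These components consist of the Higgs bundles with $\tau$ conjugate to $\frac\ell2h_\fk$.
\end{cor}
\begin{proof}
By Corollary \ref{cor stability} and Theorem \ref{thm C}, $\Psi$ is an open and closed immersion between the semistable loci. Its image is cut out by an idempotent function, which descends to $\mathcal M_L(G^\RR)$. The last sentence is Theorem \ref{thm B}.
\end{proof}

\begin{rem}
Consider the Dolbeault period sheaves of \cite{CHY}, that is, the direct images in $\mathrm{Higgs}_G^L$ of the structure sheaves of $\Higgs$ and $\Cay$. By Theorem \ref{thm C}, over $\{|\mu|<\delta\ell\}$ the map between them is the projection of a sheaf of algebras onto a direct factor. Conjecture 5.13 of \textit{op. cit} predicts that, in certain tempered cases, the $S$-dual of this map is the projection onto a specific summand. We do not address that conjecture, but the splitting it requires holds for every magical triple.
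\end{rem}

\end{document}
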